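# Improved decay for weighted fast diffusion by one-dimensional transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonforte, Dolbeault, Nazaret and Simonov proved that the entropy of fast diffusion with Caffarelli–Kohn–Nirenberg weights decays at an improved rate after an explicit delay. We give a short proof, using the monotone transport of the spherical average of the solution. It needs no Harnack inequality, Hölder estimate, linearization or spectral analysis. The constants are in closed form and the delay can be removed, as those authors conjectured. We also show that their statement fails at the endpoint $m=m_1$, which their proof does not cover.

## 1. Setting and results

### Notation

Assume that
$$\gamma<d,\qquad \gamma-2<\beta<\tfrac{d-2}{d}\gamma,\qquad \beta<d-2-\sqrt{(d-\gamma)^2-4(d-1)},\tag{H}$$
and put $\alpha=1+\frac{\beta-\gamma}2$, $n=\frac{d-\gamma}{\alpha}$, $m_1=1-\frac1n$. For $m\in[m_1,1)$ consider
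$$|x|^{-\gamma}\partial_tv+\nabla\cdot\big(|x|^{-\beta}v\nabla v^{m-1}\big)=2\alpha\,\nabla\cdot\big(x|x|^{-\gamma}v\big)\qquad\text{on }\mathbb R^d.$$
Since $d-2-\beta=\alpha(n-2)$, condition (H) implies
$$\alpha>0,\qquad n>d\ge2,\qquad g:=\frac1{\alpha^2}-\frac{n-1}{d-1}>0.\tag{1}$$
In particular (H) is empty for $d=1$. We use only (1). For $d\ge2$ and $\gamma\ge0$, where the root in (H) need not be real, (1) already follows from the first two conditions of (H).

Set
$$\delta=\frac1{1-m},\qquad p=\frac1{2m-1}=\frac{\delta}{\delta-2},\qquad k=2\delta-n .$$
Then $k\ge\delta\ge n>2$ and $(\delta-1)(p-1)=p+1$. The condition $m>m_1$ means $\delta>n$.

As in [6], use the coordinates $r=|x|^\alpha$ and $\omega=x/|x|$. Let $\langle\cdot\rangle$ be the average for the uniform probability $d\omega$ on $\mathbb S^{d-1}$. Unless another measure is shown, integrals are taken against $d\mu=r^{n-1}dr\,d\omega$, a constant multiple of $|x|^{-\gamma}dx$. The equation becomes
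$$\partial_tv=\tfrac1{\delta-1}\mathcal Lv^m+2\alpha^2r^{1-n}\partial_r(r^nv),\qquad \mathcal L=\alpha^2\big(\partial_r^2+\tfrac{n-1}r\partial_r\big)+r^{-2}\Delta_\omega.\tag{2}$$

Let $Q(r)=1+r^2$, $B=Q^{-\delta}$ and $M=\int B$. Note that $B^m=QB$. The entropy and the tail size of $v\ge0$ are
$$F[v]=\int\big((\delta-1)Q(v-B)-\delta(v^m-B^m)\big),\qquad A[v]=\sup_{R>0}R^k\int_{r>R}v .$$
The integrand of $F$ is nonnegative. Since $k>2$, finite mass and $A[v]<\infty$ imply that $Qv$ is integrable, and hence so is $v^m$.

With $f=v^{1/(2p)}$, the Fisher information is $I=\alpha^2I_r+I_\omega$, where
$$I_r=(\delta-1)\int\big((p-1)\partial_rf+2rf^p\big)^2,\qquad I_\omega=(p^2-1)\int\frac{|\nabla_\omega f|^2}{r^2}.$$
We set $I=\infty$ unless $f\in H^1_{\rm loc}(\mathbb R^d\setminus\{0\})$. For smooth positive $v$ this is the usual quantity $(\delta-1)\int v|D(v^{m-1}-Q)|^2$, where $D=(\alpha\partial_r,r^{-1}\nabla_\omega)$.

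We use only the following standard properties of a nonnegative solution. It belongs to $C([0,\infty);L^1(\mu))$, conserves mass, solves (2) in distributions away from the origin, and satisfies
$$F[v(t)]+\int_s^tI[v(t')]\,dt'\le F[v(s)]\qquad(0\le s\le t).\tag{3}$$
The proof in [1] uses the stronger identity $F'=-I$. For completeness, the Appendix checks (3).

### Previous results

The sharp Caffarelli–Kohn–Nirenberg (CKN) inequality of Dolbeault, Esteban, Loss and Muratori [6, 7] gives $I\ge4\alpha^2F$, and hence the decay rate $4\alpha^2$. Bonforte, Dolbeault, Muratori and Nazaret [3] found the sharp asymptotic rate, with a non-explicit prefactor, for data trapped between two stationary solutions. The main theorem of [1] is the following.

> **[1, Theorem 5].** Assume (H), $m\in[m_1,1)$, $\int v_0=M$ and $A[v_0]<\infty$. There are explicit $\zeta,t_*>0$, depending only on the parameters and on $A[v_0]$, such that $F[v(t)]\le F[v_0]e^{-(4\alpha^2+\zeta)t}$ for $t\ge2t_*$.

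The only proof I know is the original one, which adapts the method of [2]. It combines the sharp CKN inequality with the global Harnack principle and the Hölder estimates of Bonforte and Simonov [4, 5] to obtain quantitative convergence of $v/B$ in $L^\infty$. It then linearizes $F$ and $I$ and applies the spectral gap computed in [3].

Section 5 of [1] conjectures that one can take $t_*=0$, and points out that a constructive stability estimate for CKN would follow. Li and Wei [11] recently obtained explicit stability in the energy norm for the CKN inequality corresponding to $m=m_1$, which is a different question.

### What is new

Assume $m>m_1$. Put $\theta=\frac{n-1}{\delta-1}\in(0,1)$, and
$$S=\frac4{(d-1)(\delta-3)}\quad\text{if }d\ge3,\qquad S=2\pi^2(p+1)^2\quad\text{if }d=2.$$
For $A>0$ define
$$L=\max\{1,(A/M)^{2/k}\},\quad \varepsilon=\frac{\theta(1-\theta)}{8L},\quad K=2\delta(\delta-2)^2SL,\quad c(A)=\frac{\varepsilon g}{K+g}.$$

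**Theorem 1.** *Assume (1) and $m_1<m<1$. If $v\ge0$, $\int v=M$ and $A[v]\le A$, then*
$$I[v]-4\alpha^2F[v]\ge c(A)\,I[v].$$

**Theorem 2.** *Assume (1) and $m_1<m<1$. Let $v$ be a solution with $\int v_0=M$ and $A_0=A[v_0]<\infty$. Then*
$$F[v(t)]\le F[v_0]\,e^{-(4\alpha^2+\zeta)t}$$
*holds*

* *(a) for all $t\ge0$, with $\zeta=4\alpha^2c\big(16^\delta(3+A_0^{1/\delta})^\delta\big)$;*
* *(b) for all $t\ge2t_*$, where $t_*=\frac{\log(1+A_0)}{2\alpha^2k}$, with $\zeta=2\alpha^2c(64^\delta)$, which does not depend on $v_0$.*

**Proposition 3.** *If $m=m_1$, there are solutions with $\int v_0=M$, $A[v_0]<\infty$ and $F[v(t)]=F[v_0]e^{-4\alpha^2t}>0$ for all $t\ge0$.*

So the endpoint must be removed from the statement in [1]. The proof of [1, Lemma 13] does in fact use $m>m_1$. Theorem 2 proves the statement for every other admissible parameter, and part (a) proves the conjecture in the same range. We do not optimize $\zeta$, and we do not recover the particular value, expressed by the spectral gap, that appears inside the proof in [1].

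### The idea

We average two upper bounds for $4F$. The sharp CKN inequality has room to spare in the coefficient of $I_\omega$, but none in that of $I_r$. We prove a second bound, Proposition 5, which gains in $I_r$ at the price of a large multiple of $I_\omega$.

The transport computation follows Cordero-Erausquin, Nazaret and Villani [9]. Remainder terms were extracted from radial transport in [8]. Splitting off a spare angular energy is also used in [11]. The new point is to transport only the spherical average of $v$, and to control the resulting error one sphere at a time.

## 2. Two quoted inequalities

**The sharp CKN inequality** [7, Corollary 1.3]. Let $\delta\ge n>d\ge2$ and
$$E[f]=\int\Big((\partial_rf)^2+\frac{n-1}{d-1}\,\frac{|\nabla_\omega f|^2}{r^2}\Big).$$
Among nonnegative $f\in L^{p+1}(\mu)$ with finite energy and $\int f^{2p}=M$, the scale-invariant product $E[f]^n\big(\int f^{p+1}\big)^{2(\delta-n)}$ is smallest for $f_*=B^{1/(2p)}$.

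The space in [7] is the completion of $C_c^\infty(\mathbb R^d\setminus\{0\})$. If $v$ has finite mass, $A[v]$ and $I[v]$, then $f$ lies in it by truncation and cutoff, because $n>2$ and $f^2/Q\le Qv+B^m$.

This inequality is also an input of [1]. On its own it gives no improved rate: it holds equally at $m=m_1$, where Proposition 3 excludes any improvement.

**Sobolev's inequality on the sphere** [12, 13]. If $d\ge3$, $2<q<\infty$ and $q(d-3)\le2(d-1)$, then
$$\langle|\phi|^q\rangle^{2/q}\le\langle\phi^2\rangle+\tfrac{q-2}{d-1}\langle|\nabla_\omega\phi|^2\rangle .$$

From now on $\kappa=(\delta-1)/2$.

**Lemma 4.** *If $0\le\phi\in H^1(\mathbb S^{d-1})$ and $\langle\phi^{2p}\rangle=1$, then*
$$\langle\phi^{p+1}\rangle\ge\big(1+S\langle|\nabla_\omega\phi|^2\rangle\big)^{-\kappa}.$$

*Proof.* Write $a=\langle\phi^{p+1}\rangle\le1$ and $X=\langle|\nabla_\omega\phi|^2\rangle$.

If $d\ge3$, take $q=2(\delta-1)/(\delta-3)$, which is admissible since $\delta>d$. We have $2/q+1/\kappa=1$, $(2p-2)\kappa=p+1$ and $\langle\phi^2\rangle\le1$. Hölder's and Sobolev's inequalities give
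$$1=\langle\phi^2\phi^{2p-2}\rangle\le\langle\phi^q\rangle^{2/q}a^{1/\kappa}\le(1+SX)a^{1/\kappa}.$$

If $d=2$, the oscillation $o$ of $h=\phi^{p+1}$ on the circle satisfies $o\le\pi\langle|h'|\rangle\le\pi(p+1)\sqrt X$. Since $\langle h^2\rangle\ge1$,
$$0\le1-a^2\le\langle(h-a)^2\rangle=\langle h(h-a)\rangle\le\min\{o^2,ao\}.$$
As $1/\kappa<2$, we get $a^{-1/\kappa}\le a^{-2}=1+(1-a^2)+(1-a^2)^2/a^2\le1+2o^2\le1+SX$. ∎

## 3. A gain in the radial direction

**Proposition 5.** *If $v$ is as in Theorem 1 and $I[v]<\infty$, then*
$$4F\le(1-\varepsilon)I_r+KI_\omega .$$

*Proof.* **Step 1: the transport map.** Put $V(r)=\langle v\rangle$, $U(r)=\langle v^m\rangle$ and $N(r)=\int_r^\infty V(s)s^{n-1}ds$. The function $v$ vanishes outside the interval $J=\{r:0<N(r)<M\}$, and all expressions involving $T$ below are restricted to $J$. Define $T:J\to(0,\infty)$ by
$$\int_{T(r)}^\infty B(s)s^{n-1}ds=N(r).$$
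This map is nondecreasing, onto and locally absolutely continuous, and $B(T)T^{n-1}T'=Vr^{n-1}$. With $\tau=T/r$, it follows that
$$G:=(T'\tau^{n-1})^{1/\delta}=V^{1/\delta}Q(T),\qquad \int VQ(T)=\int BQ=\int B^m.\tag{4}$$

Substitute $s^2=T^2+Q(T)y^2$ in the integral defining $T$. Then $Q(s)=Q(T)Q(y)$ and $s^{n-1}ds\ge Q(T)^{n/2}y^{n-1}dy$. Therefore
$$MQ(T)^{-k/2}\le N(r)\le Ar^{-k}.$$
With $\ell=\max\{1,\tau\}$ this gives
$$r^2\ell^2=\max\{r^2,T^2\}\le L\,Q(T).\tag{5}$$
This is the only place where the size of $A$ matters.

**Step 2: an identity.** For $h=r$ and for $h=T$, expand the square and integrate by parts:
$$\begin{aligned}\mathcal R_h&:=(\delta-1)\int\big((p-1)\partial_rf+2hf^p\big)^2\\&=(p^2-1)\int(\partial_rf)^2-4\int U\Big(h'+\frac{n-1}rh\Big)+4(\delta-1)\int Vh^2.\end{aligned}\tag{6}$$
To justify this, note that $U'=(p+1)\langle f^p\partial_rf\rangle$. The cross term is thus $4\int U'W\,dr$ with $W=r^{n-1}h$, and it converges absolutely by Cauchy–Schwarz. The function $W$ is nondecreasing and vanishes at the left end of its interval of definition, while $U(r)=-\int_r^\infty U'\,ds$. Fubini's theorem gives $\int U'W\,dr=-\int UW'\,dr$.

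Now $I_r=\mathcal R_r$. Subtract the two cases of (6), and use (4) and the definition of $F$:
$$I_r-4F=\mathcal R_T+4\int\big(UZ-\delta VQ(T)\big),\qquad Z:=T'+(n-1)\tau+\delta-n.\tag{7}$$

**Step 3: the arithmetic–geometric mean inequality.** Fix $r$ with $V(r)>0$, outside a null set, and put $u=(\delta G/Z)^{1/\kappa}$. We claim that
$$1-u\ge\frac{\theta(1-\theta)}{2\delta}\,\frac{(\tau-1)^2}{\ell^2},\qquad u\le\frac{4\ell^2}{G^2}.\tag{8}$$

Let $b=\theta\tau+1-\theta\le\ell$. Then
$$Z=T'+(\delta-1)b\ge\delta\,(T')^{1/\delta}b^m,\qquad G=(T')^{1/\delta}(\tau^\theta)^m.$$
Hence $u\le(\tau^\theta/b)^{2/\delta}\le1-\frac2\delta\cdot\frac{b-\tau^\theta}b$. Squaring $\tau^{\theta/2}\le\theta\sqrt\tau+1-\theta$ gives
$$b-\tau^\theta\ge\theta(1-\theta)(\sqrt\tau-1)^2\ge\theta(1-\theta)\frac{(\tau-1)^2}{4\ell}.$$
This proves the first bound in (8). The second follows from $Z\ge T'=G^\delta\tau^{1-n}\ge G^\delta\ell^{1-\delta}$ and $\delta\le2^{\delta-1}$.

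**Step 4: the estimate on one sphere.** Put $H=\langle|\nabla_\omega f|^2\rangle$ and $X=H/V^{1-2/\delta}$. Lemma 4, applied to $f/V^{1/(2p)}$, gives $U\ge V^m(1+SX)^{-\kappa}$. Also $VQ(T)=V^mG$ by (4). Using the tangent-line bound $y^{-\kappa}\ge1+\kappa(1-y)$, we obtain
$$\frac{UZ}{\delta VQ(T)}\ge\big(u(1+SX)\big)^{-\kappa}\ge1+\kappa(1-u)-\kappa SXu .$$
By (8), (4) and (5),
$$VQ(T)(1-u)\ge\frac{\theta(1-\theta)}{2\delta L}V(T-r)^2,\qquad VQ(T)\,Xu\le\frac{4\ell^2H}{Q(T)}\le\frac{4LH}{r^2}.$$
Since $4\delta\kappa=2\delta(\delta-1)$ and $K(p^2-1)=8\delta(\delta-1)SL$, these bounds combine to
$$4\big(UZ-\delta VQ(T)\big)\ge8\varepsilon(\delta-1)V(T-r)^2-K(p^2-1)\frac H{r^2}.$$
Where $V=0$, both sides vanish. Inserting this in (7) gives
$$I_r-4F+KI_\omega\ge\mathcal R_T+8\varepsilon(\delta-1)\int V(T-r)^2\ge\varepsilon I_r .$$
The last step uses $I_r\le2\mathcal R_T+8(\delta-1)\int V(T-r)^2$ and $2\varepsilon\le1$. ∎

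### Proof of Theorem 1

We may assume $I[v]<\infty$. First we put the CKN inequality in its usual entropy form. An integration by parts gives
$$(p^2-1)E[f_*]=4(\delta-1)\int r^2B=2n\int B^m.\tag{9}$$
By (6) with $h=r$, the quantity $I_r+\frac{n-1}{d-1}I_\omega-4F$ equals $(p^2-1)E[f]+4(\delta-n)\int v^m$ minus a constant. It vanishes at $v=B$. With $\xi=E[f]/E[f_*]$ and $\eta=\int v^m/\int B^m$, it therefore equals
$$2\big(n(\xi-1)+2(\delta-n)(\eta-1)\big)\int B^m\ \ge\ 2\log\big(\xi^n\eta^{2(\delta-n)}\big)\int B^m\ \ge\ 0 .$$
That is,
$$4F\le I_r+(\alpha^{-2}-g)I_\omega .$$
Add $\lambda=g/K$ times Proposition 5:
$$4(1+\lambda)F\le(1+\lambda-\lambda\varepsilon)I_r+\alpha^{-2}I_\omega\le(1+\lambda-\lambda\varepsilon)\,\alpha^{-2}I .$$
Since $\lambda\varepsilon/(1+\lambda)=c(A)$, this reads $4\alpha^2F\le(1-c(A))I$. ∎

## 4. The flow

It remains to bound $A[v(t)]$. That this quantity stays finite is known [5]. The test-function argument of Herrero and Pierre [10] gives an explicit bound.

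**Lemma 6.** *For $t\ge0$,*
$$A[v(t)]^{1/\delta}\le16\Big(3+\big(e^{-2\alpha^2kt}A_0\big)^{1/\delta}\Big).$$

*Proof.* For $\rho_0>0$ let
$$\rho(t)=\rho_0e^{-2\alpha^2t},\qquad \psi=(1-\rho/r)_+^{2\delta},\qquad y(t)=\int v\psi .$$
We may test (2) with $\psi$. Indeed, $\psi$ is $C^2$ and vanishes near the origin, and a cutoff at radius $R\to\infty$ produces errors $O\big(\int_{r>R}v+R^{n/\delta-2}\big)$.

The drift term cancels, because $\partial_t\psi=2\alpha^2r\partial_r\psi$. Moreover,
$$\mathcal L\psi=\frac{2\alpha^2\delta\,\psi^m}{r^2}\Big((2\delta-1)\frac{\rho^2}{r^2}+(n-3)\frac\rho r\Big(1-\frac\rho r\Big)\Big)\le6\alpha^2\delta(\delta-1)\frac{\psi^m}{r^2}.$$
By Hölder's inequality and $\int_{r>\rho}r^{-2\delta}\le\rho^{-k}$,
$$y'\le6\alpha^2\delta\int_{r>\rho}(v\psi)^mr^{-2}\le6\alpha^2\delta\,y^m\rho^{-k/\delta}.$$
Integrate this inequality, using $k\ge\delta$ and $y(0)\le A_0\rho_0^{-k}$:
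$$y(t)^{1/\delta}\le y(0)^{1/\delta}+3\rho(t)^{-k/\delta}\le\Big(\big(e^{-2\alpha^2kt}A_0\big)^{1/\delta}+3\Big)\rho(t)^{-k/\delta}.$$
Given $t$ and $R$, choose $\rho_0$ so that $2\rho(t)=R$. Then $\psi\ge4^{-\delta}$ for $r>R$, so $R^k\int_{r>R}v(t)\le16^\delta\rho(t)^ky(t)$. ∎

### Proof of Theorem 2

Suppose that $A[v(t)]\le A$ for all $t\ge s$. Theorem 1 gives $I\ge4\alpha^2(1+c(A))F$ at these times. By (3) and Grönwall's lemma,
$$F[v(t)]\le F[v(s)]\,e^{-4\alpha^2(1+c(A))(t-s)}\qquad(t\ge s).$$
By Lemma 6 we may take $s=0$ and $A=16^\delta(3+A_0^{1/\delta})^\delta$. This proves (a).

We may also take $s=t_*$ and $A=64^\delta$. With $\zeta=2\alpha^2c(64^\delta)$, and using (a) on $[0,t_*]$,
$$F[v(t)]\le F[v(t_*)]\,e^{-(4\alpha^2+2\zeta)(t-t_*)}\le F[v_0]\,e^{-4\alpha^2t-2\zeta(t-t_*)}\qquad(t\ge t_*).$$
For $t\ge2t_*$ we have $2(t-t_*)\ge t$, which proves (b). ∎

## 5. The endpoint: proof of Proposition 3

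Let $\delta=n$ and $v=\lambda(t)^{-n}B(r/\lambda(t))$. This function has mass $M$ and finite $A[v]$. It is transported by the radial velocity $r\lambda'/\lambda$.

Since $v^{m-1}=\lambda+r^2/\lambda$, the velocity prescribed by (2) is
$$\alpha^2\partial_r(v^{m-1}-Q)=2\alpha^2r(\lambda^{-1}-1).$$
So $v$ is a solution when $\lambda'=2\alpha^2(1-\lambda)$, for example when $\lambda=1+e^{-2\alpha^2t}$. By (9), which also holds for $\delta=n$,
$$F[v]=(n-1)(\lambda^2-1)\int r^2B-n(\lambda-1)\int B^m=(n-1)(\lambda-1)^2\int r^2B .$$
This is a positive multiple of $e^{-4\alpha^2t}$. ∎

## Appendix: the entropy inequality (3)

The solutions considered in [1, 4, 5] are, for $t>0$, locally bounded, positive, and smooth away from the origin. These qualitative properties and $A_0<\infty$ imply (3), as follows.

Lemma 6 does not use (3). Together with $k>2$, it shows that $t\mapsto Qv(t)$ is continuous in $L^1(\mu)$. By Hölder's inequality so is $t\mapsto v(t)^m$. Hence $F[v(t)]$ is continuous, and we may assume $s>0$.

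Let $\Phi$ be the integrand of $F$ and let $w=v^{m-1}-Q$. Take a radial cutoff $\chi$ equal to $1$ on $[1/R,R]$, supported in $[1/(2R),2R]$, with $|D\chi|\le C/r$. For $0<\eta<1$,
$$\frac1{\delta-1}\frac d{dt}\int\chi^2\Phi=-\int v\,Dw\cdot D(\chi^2w)\le-(1-\eta)\int\chi^2v|Dw|^2+\frac1\eta\int vw^2|D\chi|^2 .$$
We have $vw^2\le f^2+Q^2v\le Q(2Qv+B^m)$. The last integral is therefore $O\big(R^{2-n}+\int_{r>R}(Qv+B^m)\big)$, which tends to $0$ uniformly on $[s,t]$. Integrate in time, let $R\to\infty$, and then let $\eta\to0$. ∎
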